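\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Primitive Points on Curves and Maps to Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

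\begin{abstract}
Let $C$ be a curve of genus $g$ and gonality $m\ge 2$ over a number field, and let
$d \ne m$ satisfy $2 \le d<1+g/(m-1)$. Khawaja and Siksek proved, over $\Q$, that $C$ has finitely many
primitive points of degree $d$ if certain abelian subvarieties of its Jacobian have rank zero.
We replace this hypothesis by a necessary and sufficient condition.
For $m \ge 3$, there are infinitely many primitive degree $d$ points if and only if
the conjugates of one of them form a fibre of a degree $d$ morphism to an elliptic curve of positive rank.
For $m=2$ the same criterion holds when $d<3(g+1)/5$, and it fails for every other pair $(g,d)$ in the range.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field, and a \textbf{curve} over $K$ is understood to be smooth,
projective and geometrically irreducible. The \textbf{$K$-gonality} of a curve $C/K$ is the
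smallest degree of a non-constant function in $K(C)$. We call $C$ \textbf{hyperelliptic} if it has
$K$-gonality $2$ and genus at least $2$. The \textbf{degree} of $P \in C(\overline{K})$ is
$[K(P):K]$, and $P$ is \textbf{primitive} if no field lies strictly between $K$ and $K(P)$.
We call a degree $d$ point $P$ \textbf{elliptically parametrized} if there are an elliptic curve
$E/K$ of positive rank and a degree $d$ morphism $\phi : C \to E$ over $K$ with $\phi(P) \in E(K)$.
The conjugates of $P$ then make up a fibre of $\phi$.

Our starting point is the following result \cite[Theorem 2]{KS}.

\begin{thm}[Khawaja and Siksek]\label{thm:KS}
Let $C/\Q$ have genus $g$, Jacobian $J$ and $\Q$-gonality $m \ge 2$, and let $d \ge 2$ satisfy
\begin{equation}\label{eqn:range}
 d \ne m, \qquad d \, < \, 1+\frac{g}{m-1}.
\end{equation}
Assume that $J$ has rank $0$, or that $d \le g-1$ and all abelian subvarieties of $J$ over $\Q$ of
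dimension at most $d/2$ have rank $0$. Then the set of primitive degree $d$ points on $C$ is finite.
\end{thm}

Some hypothesis is needed, because \eqref{eqn:range} leaves room for a degree $d$ morphism
to an elliptic curve. We determine exactly when such morphisms are the only obstruction to finiteness.

\begin{thm}\label{thm:main}
Let $C/K$ have genus $g$ and $K$-gonality $m \ge 2$, and let $d \ge 2$ satisfy \eqref{eqn:range}.
If $m=2$, suppose also that
\begin{equation}\label{eqn:35}
 d \, < \, \frac{3(g+1)}{5}.
\end{equation}
Then all but finitely many primitive degree $d$ points on $C$ are elliptically parametrized. Moreover:
\begin{enumerate}[(I)]
\item $C$ has infinitely many primitive degree $d$ points if and only if it has an
elliptically parametrized primitive degree $d$ point.
\item If $\gcd(d,m)=1$, then both of the preceding assertions hold with the word ``primitive'' deleted.
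\item If $d$ is prime, then $C$ has infinitely many degree $d$ points if and only if it has a degree $d$
morphism over $K$ to an elliptic curve of positive rank.
\end{enumerate}
\end{thm}

Nothing is assumed about the Jacobian, and for $m \ge 3$ the whole range \eqref{eqn:range} is covered.
For $m=2$ that range is $3 \le d \le g$. Here the criterion fails at every pair $(g,d)$
which \eqref{eqn:35} leaves out.

\begin{thm}\label{thm:sharp}
Let $3 \le d \le g$ and $d \ge 3(g+1)/5$. There is a hyperelliptic curve $C/\Q$ of genus $g$
that has infinitely many degree $d$ points with Galois group $S_d$, but has no elliptically parametrized
primitive degree $d$ point.
\end{thm}

\begin{example}\label{ex:genus4}
By Theorem~\ref{thm:main}, a hyperelliptic curve of genus $g \ge 5$ has infinitely many cubic
points if and only if it is a triple cover of an elliptic curve of positive rank.
By Theorem~\ref{thm:sharp} this is false for $g=3$ and $g=4$. The counterexamples of genus $4$ are
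general members of a family that includes
\[
 y^2=6(t^2-1)(2t+3)(2t+5)(t+4)(3t+4)(8t^4+32t^3+27t^2-16t-16).
\]
This curve has infinitely many cubic points whose $t$-coordinates satisfy
\[
 \alpha_1\, t(2t+3)(2t+5)=\alpha_2\,(t+4)(3t+4)+\alpha_3\,(2t+4)(t^2-1),
\]
where the $\alpha_i$ are rational and $\alpha_3^2-\alpha_2^2=\alpha_2^2-\alpha_1^2=6$.
\end{example}

In the range of Theorem~\ref{thm:sharp} we can still weaken the hypothesis on the Jacobian.

\begin{thm}\label{thm:dim}
Let $C/K$ be hyperelliptic of genus $g$ with Jacobian $J$, and let $3 \le d \le g$.
Suppose that all abelian subvarieties of $J$ over $K$ of dimension at most $d/(g+1-d)$ have rank $0$.
Then $K(P)$ has a subfield of index $2$ containing $K$, for all but finitely many degree $d$ points $P$.
In particular, only finitely many degree $d$ points are primitive.
\end{thm}

The bound $d/(g+1-d)$ equals $g$ for $d=g$ and $d/2$ for $d=g-1$, and is smaller than $d/2$ otherwise.
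Thus Theorems~\ref{thm:main} and~\ref{thm:dim} together contain Theorem~\ref{thm:KS}.

We deduce Theorem~\ref{thm:main} from a statement about arbitrary covers and arbitrary degree $d$ points.

\begin{thm}\label{thm:cover}
Let $\pi : C \to C'$ be a degree $m \ge 2$ morphism of curves over $K$, of genera $g$ and $g'$.
Let $d \ge 2$ satisfy
\begin{equation}\label{eqn:rel}
 d<1+\frac{g-mg'}{m-1} \quad \text{if $m \ge 3$}, \qquad\quad
 d<\frac{3(g+1-2g')}{5} \quad \text{if $m=2$}.
\end{equation}
Then, with finitely many exceptions, a degree $d$ point $P$ on $C$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $P$ is elliptically parametrized;
\item $\pi$ factors over $K$ through a morphism $h : C \to Y$ of degree $>1$, and $K(h(P))$ has
index $\deg(h)$ in $K(P)$.
\end{enumerate}
\end{thm}

The next corollary should be compared with \cite[Theorem 9]{KS}, where the Jacobian has rank $0$.

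\begin{cor}\label{cor:rel}
In the setting of Theorem~\ref{thm:cover}, suppose $g' \ge 1$. Then all the conclusions of
Theorem~\ref{thm:main} hold, with $m=\deg(\pi)$.
\end{cor}

The closest earlier result without a hypothesis on the Jacobian is due to Vojta
\cite[Corollary 0.3]{Vojta} for $C'=\PP^1$, and to Song and Tucker \cite[Proposition 2.3]{ST} in general.

\begin{thm}[Vojta; Song and Tucker]\label{thm:VST}
Let $\pi : C \to C'$ be as in Theorem~\ref{thm:cover}. If $g-1>m(d+g'-1)$, then only finitely many
degree $d$ points $P$ on $C$ satisfy $K(\pi(P))=K(P)$.
\end{thm}

For trigonal curves this covers $d<(g+2)/3$, whereas \eqref{eqn:rel} allows $d<(g+2)/2$.
For hyperelliptic curves it covers $d<(g+1)/2$. Curves on $E \times \PP^1$ show that the inequality in
Theorem~\ref{thm:VST} cannot be relaxed, and Theorem~\ref{thm:cover} describes the points that appear
once it fails.

A second group of results makes no use of a cover, but needs $g$ to be at least quadratic in $d$.
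For example, Derickx \cite[Corollary 1.4]{Derickx} shows for $g>(2d-1)^2$ that all but finitely many
primitive degree $d$ points come from one morphism to $\PP^1$ or to an elliptic curve.
See also \cite{KS2}, \cite{KV} and \cite[Theorem 6.0.1]{VV}. For a bielliptic curve and $d<g$,
Galarraga \cite{Galarraga} determines the families of degree $d$ divisors parametrized by the
bielliptic quotient.

Section~\ref{sec:families} uses a theorem of Faltings to arrange the relevant points in families
parametrized by abelian varieties. Section~\ref{sec:three} classifies these families for $m \ge 3$.
There we study sums of members of a family, an idea of Abramovich and Harris \cite{AH} that was developed by
Kadets and Vogt \cite{KV}. Section~\ref{sec:two} treats $m=2$, where the constant $3/5$ comes from an
intersection computation on a threefold. Section~\ref{sec:proofs} draws the arithmetic conclusions.
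Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. The construction there was suggested by the curves
of Debarre and Fahlaoui \cite{DF} on the symmetric square of an elliptic curve.

\section{Families of Divisors Parametrized by Abelian Varieties}\label{sec:families}

In Sections~\ref{sec:families}--\ref{sec:proofs} we fix a morphism $\pi : C \to C'$ over $K$ of degree
$m \ge 2$, and write $J$ for the Jacobian of $C$. Put
\[
 \rho \; = \; g-1-m(g'-1).
\]
The ramification divisor of $\pi$ has degree $2\rho$. Condition \eqref{eqn:rel} reads $\rho>(m-1)d$ for
$m \ge 3$, and $\rho>5d/3$ for $m=2$.

Geometric arguments take place over $\CC$, through a fixed embedding of $K$. \emph{General} means outside a
proper Zariski closed subset, and \emph{very general} means outside a countable union of such subsets.

We need two well-known theorems. For the first in this form see \cite[Theorem 14]{KS}; the second is proved
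in \cite{Faltings}.

\begin{thm}[Castelnuovo--Severi]\label{thm:CS}
Let $f : C \to \PP^1$ be a degree $d$ morphism over $K$. If $\rho>(m-1)d$, then $f$ and $\pi$ both factor
over $K$ through some $h : C \to Y$ of degree $>1$.
\end{thm}

\begin{thm}[Faltings]\label{thm:Faltings}
Let $W$ be a closed subvariety of $J$ over $K$. Then $W(K)$ is a finite union of sets $x+A(K)$, where
$x \in W(K)$ and $A$ is an abelian subvariety of $J$ over $K$ with $x+A \subseteq W$.
\end{thm}

An \textbf{irreducible divisor} on $C$ is the sum of the conjugates over $K$ of an algebraic point.
We say that an irreducible divisor \textbf{descends} if it equals $h^*(D')$, where $\pi$ factors over $K$ through
$h : C \to Y$, $\deg(h)>1$, and $D'$ is a $K$-rational divisor on $Y$. Such a $D'$ is irreducible,
so the points of a divisor that descends satisfy alternative (ii) of Theorem~\ref{thm:cover}.

Let $A$ be an abelian variety of positive dimension and $\cD$ a reduced effective divisor on $C \times A$.
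Write $D_a \subseteq C$ for the fibre of $\cD$ over $a \in A$, and $Z_P \subseteq A$ for its fibre over $P \in C$.
We call $(A,\cD)$ an \textbf{admissible family} of degree $d$ if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item Every geometric component of $\cD$ dominates both $C$ and $A$, and a general $D_a$ has degree $d$.
\item For very general $P$, the divisor $Z_P$ is reduced and is not stable under any non-zero translation.
\item For a general fibre $\{P_1,\dotsc,P_m\}$ of $\pi$, the divisors $Z_{P_1},\dotsc,Z_{P_m}$ are pairwise
distinct, and no component is common to all of them.
\end{enumerate}
An effective divisor with finite stabilizer is ample \cite[Section 6]{Mumford}. So (F2) implies that the
$Z_P$ are ample.

\begin{prop}\label{prop:families}
Suppose $\rho>(m-1)d$, and let $\Sigma$ be the set of irreducible degree $d$ divisors that do not descend.
There are finitely many admissible families $(A,\cD)$ of degree $d$ over $K$, with $A \subseteq J$ and
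$A(K)$ infinite, such that all but finitely many elements of $\Sigma$ have the form $D_a$, $a \in A(K)$,
for one of these families.
\end{prop}

\begin{proof}
If $D$ is irreducible and $h^0(D) \ge 2$, then $D$ is the polar divisor of a function in $K(C)$. If its
degree is $d$, it descends by Theorem~\ref{thm:CS}; this is the argument of \cite{KS}.
Thus $h^0(D)=1$ for all $D \in \Sigma$.

We may suppose $\Sigma \ne \emptyset$. Fix $D^\circ \in \Sigma$, and let $j : C^{(d)} \to J$ send $D$ to
$[D-D^\circ]$. Then $j$ is injective on $\Sigma$. Apply Theorem~\ref{thm:Faltings} to the image of $j$.
It suffices to treat one of the resulting sets $x+A(K)$ that contains infinitely many elements of $j(\Sigma)$.

On the open set of divisors with $h^0=1$, the map $j$ is an isomorphism onto an open subset of its image.
Let $U$ be the set of $a \in A$ for which $x+a$ lies in that subset. We obtain a divisor on $C \times U$,
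finite and flat of degree $d$ over $U$, whose fibres satisfy $j(D_a)=x+a$. Let $\cD$ be its closure in
$C \times A$. The elements of $\Sigma$ that map to $x+A(K)$ are among the $D_a$ with $a \in U(K)$.
Fix $b \in U(K)$ with $D_b \in \Sigma$.

Every component of $\cD$ over $K$ surjects onto $A$, and so contains the closed point $D_b \times \{b\}$.
At this point $\cD \to A$ is \'etale. Hence $\cD$ is reduced and irreducible over $K$. It dominates $C$,
since $D_a$ varies with $a$. As the geometric components of $\cD$ are conjugate, (F1) follows.

The general $Z_P$ is reduced because $\cD$ is. Let $c \ne 0$ be a torsion point of $A$. Translation by $c$ does
not preserve $\cD$, as $a \mapsto D_a$ is injective on $U$. So it preserves $Z_P$ for only finitely many $P$.
There are countably many torsion points, and every non-zero closed subgroup of $A$ contains a non-zero one.
This gives (F2).

Since $\cD$ is flat over $C$, the rule $P \mapsto Z_P$ defines a morphism $\theta : C \to \Hilb(A)$ over $K$.
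Let $h : C \to Y$ be the map to the normalization of the image of $(\pi,\theta)$. Then $\pi$ factors through $h$,
and $\cD$ is the pull-back of a subscheme of $Y \times A$. As $D_b$ does not descend, $\deg(h)=1$.
So the $Z_{P_i}$ are pairwise distinct for a general fibre of $\pi$.

Finally, consider the closed set
\[
 \{(Q,a) \in C' \times A \; : \; \pi^{-1}(Q) \times \{a\} \subseteq \cD\},
\]
where the inclusion is one of sets. It is defined over $K$. If it had codimension $1$, then its preimage in
$C \times A$ would be all of $\cD$, by irreducibility over $K$. The $Z_{P_i}$ would then coincide.
So it has codimension at least $2$, and (F3) follows.
\end{proof}

\section{Covers of Degree at Least Three}\label{sec:three}

This section is devoted to the following proposition.

\begin{prop}\label{prop:three}
Suppose $m \ge 3$ and $\rho>(m-1)d$. If $(A,\cD)$ is an admissible family of degree $d$, then $\dim(A)=1$ and
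the divisors $Z_P$ have degree $1$.
\end{prop}

Fix a very general fibre $F=\{P_1,\dotsc,P_m\}$ of $\pi$, and write $Z_i=Z_{P_i}$.
Our first lemma is a standard one.

\begin{lem}\label{lem:push}
Let $M$ be a line bundle on $C$. If the evaluation map $H^0(C,M) \to H^0(F,M|_F)$ is surjective, then
$\deg(M) \ge \rho$.
\end{lem}

\begin{proof}
Global sections generate the rank $m$ bundle $\pi_*M$ at the point $\pi(F)$. So $\det(\pi_*M)$ has a non-zero
section. By Riemann--Roch,
\[
 0 \; \le \; \deg(\pi_*M) \; = \; \chi(M)-m(1-g') \; = \; \deg(M)-\rho. \qedhere
\]
\end{proof}

For $a \in A$, let $L_a$ be the restriction of $\OO(\cD)$ to $C \times \{a\}$, and let $s_a$ be the
restriction of its canonical section. Thus $s_a$ vanishes at $P$ if and only if $a \in Z_P$.
The morphism $A \to \Pic^d(C)$, $a \mapsto L_a$, is a homomorphism followed by a translation.
Writing $M_{k,c}=L_c \otimes L_0^{\otimes(k-1)}$, we therefore have
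\[
 L_{a_1} \otimes \cdots \otimes L_{a_k} \; \cong \; M_{k,\,a_1+\cdots+a_k}.
\]
By semicontinuity there is a dense open set $A^\circ \subseteq A$ such that, for each $1 \le k \le m$ and
$S \subseteq F$, the rank of the evaluation map $H^0(C,M_{k,c}) \to H^0(S,M_{k,c}|_S)$ is the same for all
$c \in A^\circ$. Call this rank $\rk_k(S)$. Products of general sections $s_a$ show that $\rk_k(\{P\})=1$ for
$P \in F$, and that $\rk_k(S)$ is non-decreasing in $k$.

\begin{lem}\label{lem:growth}
Let $k<m$ and $S \subset F$, and let $P \in F$ lie outside $S$. If $\rk_k(S)=\#S$, then
$\rk_{k+1}(S \cup \{P\})=\#S+1$.
\end{lem}

\begin{proof}
Suppose not, and choose a minimal $S' \subseteq S \cup \{P\}$ with $\rk_{k+1}(S')<\#S'$. It contains $P$ and some
other point $Q$. By minimality, for $c \in A^\circ$, a section of $M_{k+1,c}$ that vanishes on $S'-\{Q\}$ also
vanishes at $Q$.

The divisors $Z_P$ and $Z_Q$ are reduced, distinct and algebraically equivalent, so neither contains the other.
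Choose $a \in Z_P$ outside $Z_Q$, and choose $c \in A^\circ$ with $c-a \in A^\circ$. There is a section of
$M_{k,c-a}$ that vanishes on $S-\{Q\}$ but not at $Q$. Its product with $s_a$ vanishes on $S'-\{Q\}$ but not at
$Q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
By Lemma~\ref{lem:growth}, $\rk_2(S)=2$ for every pair $S \subset F$. If $\rk_2(S)=3$ for some triple $S$, then
repeated use of that lemma gives $\rk_{m-1}(F)=m$. Lemma~\ref{lem:push} then gives $(m-1)d \ge \rho$, contrary
to hypothesis. Hence $\rk_2(F)=2$, and we have:
\begin{itemize}
\item[$(*)$] for $c \in A^\circ$, a section of $M_{2,c}$ that vanishes at two points of $F$ vanishes on $F$.
\end{itemize}
Let $a \in Z_i \cap Z_j$ with $i \ne j$. Applying $(*)$ to $s_as_b$, with $b$ general, shows that $a$ lies in
all of $Z_1,\dotsc,Z_m$. By (F3), no two of the $Z_i$ have a common component.

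Suppose $\dim(A) \ge 2$. Any two ample effective divisors on $A$ then meet, so the addition map
$Z_1 \times Z_2 \to A$ is surjective. Let $(a,b)$ be a general point of a component of $Z_1 \times Z_2$ that
dominates $A$. Then $a+b \in A^\circ$, and neither $a$ nor $b$ lies in $Z_3$. The section $s_as_b$ vanishes at
$P_1$ and $P_2$ but not at $P_3$, contradicting $(*)$. Thus $\dim(A)=1$, and the $Z_i$ are pairwise disjoint.

Suppose that $Z_3$ contains distinct points $a$ and $a'$. Write $T_a$ for translation by $a$, both on $A$ and on
$C \times A$. The divisors
\[
 \cG=(D_a \times A)+T_a\cD, \qquad \cG'=(D_{a'} \times A)+T_{a'}\cD
\]
restrict on $C \times \{c\}$ to $D_a+D_{c-a}$ and $D_{a'}+D_{c-a'}$, which are linearly equivalent. By the seesaw
theorem, there are a rational function $\Phi$ on $C \times A$ and a divisor $R$ on $A$ with
\[
 \divv(\Phi)=\cG-\cG'+C \times R.
\]
For general $c$, we have $\Phi(\cdot,c)=s/s'$, where $s$ and $s'$ are sections of $M_{2,c}$ that vanish at $P_3$
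but not at $P_1$ or $P_2$. The section $s-\Phi(P_1,c)s'$ vanishes at $P_1$ and $P_3$, and so at $P_2$ by $(*)$.
Therefore $\Phi(P_1,\cdot)=\Phi(P_2,\cdot)$. Equating the divisors of these two functions and rearranging gives
\[
 T_aZ_1-T_aZ_2 \; = \; T_{a'}Z_1-T_{a'}Z_2.
\]
Since $Z_1$ and $Z_2$ are disjoint, $T_aZ_1=T_{a'}Z_1$. This contradicts (F2). So the reduced divisor $Z_3$ is
a single point.
\end{proof}

\section{Double Covers}\label{sec:two}

In this section $m=2$, and $\iota$ is the involution of $C$ over $C'$. It has $2\rho$ fixed points.
Let $(A,\cD)$ be an admissible family of degree $d$, and put $r=\dim(A)$. We prove two bounds for $\rho$.

\begin{prop}\label{prop:dim}
We have $\rho \le d+d/r$.
\end{prop}

\begin{prop}\label{prop:53}
Suppose $r=1$, and let $n=\deg(Z_P)$. Then
\[
 \rho \; \le \; \frac{8n-6}{5n-4}\, d.
\]
In particular, $\rho \le 5d/3$ if $n \ge 2$.
\end{prop}

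Both proofs use the fact that every effective divisor on $C \times A$ is nef. This is clear for a fibre
$\{P\} \times A$. Any other prime divisor has a translate that misses a prescribed point, and so does not
contain a prescribed curve.

Put $\cD_1=\cD$ and $\cD_2=(\iota \times 1)^*\cD$. By (F1) and (F3) they have no common component.
If $\iota(P)=P$, then both contain the subscheme $\{P\} \times Z_P$. This gives an inequality of cycles
\begin{equation}\label{eqn:cycles}
 \cD_1 \cdot \cD_2 \; \ge \; \sum_{\iota(P)=P} \{P\} \times Z_P.
\end{equation}
Let $f$ be the cohomology class of a fibre $\{P\} \times A$. Let $L$ be the pull-back to $C \times A$ of the ample
class $[Z_P]$. The K\"unneth decomposition gives
\[
 [\cD_i] \; = \; d\cdot f+\eta_i+L, \qquad \eta_i \in H^1(C) \otimes H^1(A).
\]
Let $B \subseteq A$ be a smooth curve whose class is a positive multiple of $[Z_P]^{r-1}$. On $C \times B$ the
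divisor class $\eta_1+\eta_2$ is orthogonal to the fibres of both projections. So the Hodge index theorem gives
\begin{equation}\label{eqn:hodge}
 (\eta_1+\eta_2)^2L^{r-1} \; \le \; 0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Let $N=fL^r>0$. Since $\cD_i$ is nef,
\[
 0 \; \le \; \cD_i^{\,r+1} \; = \; (r+1)\,dN+\binom{r+1}{2}\eta_i^2L^{r-1}.
\]
Thus $-\eta_i^2L^{r-1} \le 2dN/r$, and \eqref{eqn:hodge} gives $\eta_1\eta_2L^{r-1} \le 2dN/r$.
Intersecting \eqref{eqn:cycles} with $L^{r-1}$, we find
\[
 2\rho N \; \le \; \cD_1\cD_2L^{r-1} \; = \; 2dN+\eta_1\eta_2L^{r-1} \; \le \; 2dN+2dN/r. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:53}]
Write $E=A$ and $\cZ=\cD_1+\cD_2$. By \eqref{eqn:cycles} and \eqref{eqn:hodge},
\begin{equation}\label{eqn:numbers}
 \cD_1 \cdot \cD_2 \ge 2n\rho, \qquad \cZ \cdot f=2n, \qquad \cZ^2 \le 8nd.
\end{equation}
Call $P \in C$ \emph{good} if $Z_P+Z_{\iota P}$ is reduced. All but finitely many points are good.

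\medskip\noindent\emph{Step 1: a surface in $C \times E \times E$.}
Write $E$ as a quotient of $\CC$, with Weierstrass function $\sigma$. Locally on $C$, lift the points of $Z_P$ and
$Z_{\iota P}$ continuously to $\CC$, and put
\[
 s_1(P,x)=\prod_{z \in Z_P}\sigma(x-z), \qquad s_2(P,x)=\prod_{z \in Z_{\iota P}}\sigma(x-z),
\]
counting multiplicities. These are holomorphic local equations for $\cD_1$ and $\cD_2$. With a prime denoting
$\partial/\partial x$, put
\[
 v=s_1's_2-s_1s_2', \qquad w=s_1s_2, \qquad u=v/w.
\]
The two products have the same number of factors, so $u$ is an elliptic function of $x$. For good $P$ its poles
are simple, with residue $1$ on $Z_P$ and $-1$ on $Z_{\iota P}$. Changing the lifts changes $u$ by a constant.
Hence
\[
 W(P,x,y)=u(P,x)-u(P,y)
\]
is a well-defined non-zero rational function on $X=C \times E \times E$.

Let $p_1,p_2 : X \to C \times E$ be the projections, and put $\Gamma_0=\divv(W)+p_1^*\cZ+p_2^*\cZ$.
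This divisor is effective. Omitting $P$ from the notation, it has local equation
\[
 G=v(x)w(y)-w(x)v(y).
\]
If $\iota(P)=P$, then $u(P,\cdot)$ is constant. So $\Gamma_0$ contains $2\rho$ fibres of $X \to C$.

\medskip\noindent\emph{Step 2: the invariant components.}
Let $\partial$ be the vector field $\partial/\partial x-\partial/\partial y$ on $X$. Call a prime divisor
\emph{invariant} if $\partial$ is tangent to it. The fibres of $X \to C$ are invariant.

Suppose that an invariant component of $\Gamma_0$ dominates $C$. Its fibre over a very general $P$ is a union of
curves $x+y=\gamma$ with $\gamma \in E$. For each such $\gamma$ we have $u(P,x)=u(P,\gamma-x)$. Comparing residues
shows that the reflection $x \mapsto \gamma-x$ interchanges $Z_P$ and $Z_{\iota P}$. By (F2), at most one $\gamma$
can do this. So $\Gamma_0$ has at most one invariant component that dominates $C$, and it has the form
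\[
 \Lambda=\{x+y=\gamma(P)\}
\]
for a morphism $\gamma : C \to E$. If there is no such component, put $\Lambda=0$.

Let $\Gamma$ be the sum of the non-invariant components of $\Gamma_0$, each taken once. Applying $\partial$ to local
equations of $\Gamma$ gives a section of $\OO_\Gamma(\Gamma)$ that is not identically zero on any component.
Its zero scheme $\Xi$ defines an effective $1$-cycle of class $\Gamma^2$.

\medskip\noindent\emph{Step 3: a curve of tangency.}
Let $\cY \subset X$ be the union of $\cD_1 \times_C \cD_2$ and $\cD_2 \times_C \cD_1$. It is finite over $C$.
Over the good points its two pieces are disjoint and \'etale.

Let $(P,x,y) \in \cY$ with $P$ good. We have $w=0$ and $w'=v \ne 0$ on $Z_P$, whereas $w=0$ and $w'=-v \ne 0$ on
$Z_{\iota P}$. Hence at this point
\[
 G=0, \qquad \frac{\partial G}{\partial x}=\frac{\partial G}{\partial y}=\pm v(x)v(y) \ne 0.
\]
So $\Gamma_0$ is smooth there, the component through the point dominates $C$, and $\partial G=0$ at the point.
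It follows that $(P,x,y)$ lies on $\Lambda$ or on $\Xi$.

\medskip\noindent\emph{Step 4: counting.}
Take a general $c \in E$, and let $S=\{y=x+c\} \subset X$. Identify $S$ with $C \times E$ by $p_1$.
Then $S$ contains no component of $\Xi$. It meets $\cY$ only over good points, and does so transversally, by
generic smoothness of $y-x$ on $\cY$. The two pieces of $\cY$ meet $S$ in the intersections of $\cD_1$ with a translate
of $\cD_2$, and of $\cD_2$ with a translate of $\cD_1$. Therefore
\[
 \#(\cY \cap S) \; = \; 2\,\cD_1 \cdot \cD_2 \; \ge \; 4n\rho.
\]
These points lie on $\cZ \subset S$, which has no component in common with $\Lambda_S=\Lambda|_S$. So at most
$\cZ \cdot \Lambda_S$ of them lie on $\Lambda$. The others lie on $\Xi$, and so number at most
$\Xi \cdot S=(\Gamma|_S)^2$.

Now $\Gamma_0|_S$ is numerically equivalent to $2\cZ$. Thus $2\cZ-2\rho f-\Lambda_S$ is numerically equivalent to
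the sum of $\Gamma|_S$ and an effective divisor. Both summands are nef, and we conclude that
\begin{equation}\label{eqn:key}
 4n\rho \; \le \; \cZ \cdot \Lambda_S+(2\cZ-2\rho f-\Lambda_S)^2.
\end{equation}

If $\Lambda=0$, then \eqref{eqn:numbers} and \eqref{eqn:key} give $4n\rho \le 32nd-16n\rho$. So $\rho \le 8d/5$,
which is stronger than the asserted bound.

Suppose $\Lambda \ne 0$. Then $\Lambda_S=\{2x=\gamma(P)-c\}$ is numerically equivalent to
$\Lambda_0=\{2x=\gamma(P)\}$, and $\Lambda_0^2=0$, $\Lambda_0 \cdot f=4$. On a fibre $\{P\} \times E$, the divisors
$2\cZ$ and $n\Lambda_0$ both have degree $4n$. They also both have sum $2n\gamma(P)$, by Step 2. So they are linearly
equivalent on the fibres, and there is an integer $\mu$ with
\[
 2\cZ \; \equiv \; n\Lambda_0+\mu f.
\]
Intersecting with $C \times \{0\}$ gives $\mu \le 4d$. Inequality \eqref{eqn:key} becomes
\[
 4n\rho \; \le \; 2\mu+8(n-1)(\mu-2\rho).
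\]
Hence $(20n-16)\rho \le (8n-6)\mu \le 4(8n-6)d$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:dim} and~\ref{thm:cover}
and Corollary~\ref{cor:rel}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
In both cases of \eqref{eqn:rel} we have $\rho>(m-1)d$. Let $(A,\cD)$ be one of the families in
Proposition~\ref{prop:families}. We claim that $\dim(A)=1$ and $\deg(Z_P)=1$. For $m \ge 3$ this is
Proposition~\ref{prop:three}. For $m=2$ we have $\rho>5d/3>3d/2$, so it follows from
Propositions~\ref{prop:dim} and~\ref{prop:53}.

Thus $\cD$ is the graph of a morphism $\phi : C \to A$ over $K$, and $D_a=\phi^*(a)$. In particular $\phi$ has degree
$d$. Since $A(K)$ is infinite, the points of any irreducible $D_a$ with $a \in A(K)$ are elliptically parametrized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $\pi : C \to \PP^1$ have degree $2$, so that $\rho=g+1>d$. By Proposition~\ref{prop:dim}, any family in
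Proposition~\ref{prop:families} has $\dim(A) \le d/(g+1-d)$. As $A(K)$ must be infinite, there is no such family.
So all but finitely many irreducible degree $d$ divisors descend, necessarily along $\pi$ itself.
\end{proof}

To pass from one primitive fibre to infinitely many we use the next lemma. Its proof is the usual argument with
resolvent curves; compare Tucker's version of Hilbert's irreducibility theorem for elliptic curves \cite{Tucker}.

\begin{lem}\label{lem:hilbert}
Let $E/K$ be an elliptic curve of positive rank. Let $\phi : X \to E$ be a finite flat morphism of degree $d$ over
$K$, with $X$ integral. For $t \in E(K)$ with reduced fibre, let $G_t \le S_d$ be the Galois group of the fibre.
\begin{enumerate}[(a)]
\item Given such a point $t_0$, there are infinitely many $t \in E(K)$ for which $G_t$ contains a conjugate of $G_{t_0}$.
\item If $X$ is a curve of genus $\ge 2$ and $d$ is prime, then $G_t$ is transitive for all but finitely many
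$t \in E(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the group of the Galois closure of $K(X)/K(E)$, and let $N=\#G$. For $H \le G$, let $X_H$ be the
normalization of $E$ in the fixed field of $H$. A point $t \in E(K)$ with reduced fibre lifts to $X_H(K)$ if and only
if $H$ contains a conjugate of the decomposition group $G_t$.

Discard the finitely many $t$ that have non-reduced fibre, or that lift to some $X_H(K)$ which is finite.
Let $t$ be one of the remaining points, and put $H=G_t$. Then $X_H(K)$ is infinite. So $X_H$ is geometrically
irreducible, and has genus $1$ by Faltings' theorem. The map $X_H \to E$ is thus an isogeny of degree dividing $N$,
followed by a translation. Using the dual isogeny, we see that the image of $X_H(K)$ contains $t+N \cdot E(K)$.
If $t \in t_0+N \cdot E(K)$, it follows that $t_0$ lifts to $X_H(K)$. This proves (a).

Since $X_H \to E$ is unramified, $H$ contains the normal subgroup of $G$ generated by the inertia groups.
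In (b) this subgroup is non-trivial, as $\phi$ is ramified. A non-trivial normal subgroup of a transitive group of
prime degree is transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rel}]
For Theorem~\ref{thm:main}, let $\pi : C \to \PP^1$ have degree $m$. In both settings \eqref{eqn:rel} holds.
Let $P$ be a degree $d$ point that satisfies alternative (ii) of Theorem~\ref{thm:cover}. Then $\deg(h)$ divides both
$d$ and $m$. So there is no such point if $\gcd(d,m)=1$.

Suppose that $P$ is primitive. Then $\deg(h)=d$ and $h(P) \in Y(K)$. There are finitely many possibilities for $h$,
as $K(C)/K(C')$ has finitely many intermediate fields. After discarding finitely many $P$, we may suppose that
$Y(K)$ is infinite. Then $Y$ is $\PP^1$ or an elliptic curve of positive rank. The first case is impossible if
$g' \ge 1$. It is also impossible if $m$ is the $K$-gonality, as $d \ge m$ and $d \mid m$ would give $d=m$.
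Hence $P$ is elliptically parametrized.

By Theorem~\ref{thm:cover}, all but finitely many primitive degree $d$ points are therefore elliptically parametrized,
and the same holds for all degree $d$ points if $\gcd(d,m)=1$. As points of prime degree are primitive, this gives the
``only if'' parts of (I), (II) and (III).

A point is primitive exactly when its Galois group is a primitive permutation group. Primitivity and transitivity
both pass to overgroups. So the ``if'' parts of (I) and (II) follow from Lemma~\ref{lem:hilbert}(a).
That of (III) follows from Lemma~\ref{lem:hilbert}(b), since \eqref{eqn:rel} forces $g \ge 2$.
\end{proof}

\subsection{A Remark on the Dimension Bound}
Proposition~\ref{prop:dim} is sharp for every $r$. Let $Y : y^2=F(x)$ have genus $r$, with $\deg(F)=2r+2$.
Let $C : y^2=F(q(x))$, where $q$ is a general polynomial of degree $k \ge 2$. The effective degree $r$ divisors on $Y$
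pull back to a family with $d=rk$ and $\rho=(r+1)k$. For $r \ge 2$ the points so obtained are imprimitive.
We do not know whether the bound in Theorem~\ref{thm:dim} can be lowered if one asks only for the finiteness of
primitive points.

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Fix $g$ and $d$ as in the theorem, and put $\eps=g+1-d$. The hypotheses say that $d \ge 3$ and
$1 \le \eps \le 2d/3$. Our curves will be preimages of rational curves under a double cover of the plane.

On $\PP^2$, with coordinates $(z_1:z_2:z_3)$, put
\[
 N_1=z_2^2-z_3^2, \qquad N_2=z_3^2-z_1^2, \qquad N_3=z_1^2-z_2^2.
\]
Then $\sum N_i=\sum z_i^2N_i=0$. The $N_i$ are the singular members of the pencil of conics with \textbf{base points}
$(1:\pm1:\pm1)$. For a triple $e=(e_1,e_2,e_3)$ of distinct numbers, $Q_e=\sum e_iN_i$ is a smooth member of the pencil.

\begin{lem}\label{lem:square}
Suppose $\alpha_1^2-e_1=\alpha_2^2-e_2=\alpha_3^2-e_3$ and $\sum \alpha_iz_iN_i=0$. Then
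\[
 -z_3^2\,N_1N_2N_3\,Q_e \; = \; \bigl(N_1N_2\,(\alpha_1z_2-\alpha_2z_1)\bigr)^2.
\]
\end{lem}

\begin{proof}
We have $Q_e=\sum \alpha_i^2N_i$. By Lagrange's identity, $N_1N_2(\alpha_1z_2-\alpha_2z_1)^2$ equals
\begin{multline*}
 (z_1^2N_1+z_2^2N_2)(\alpha_1^2N_1+\alpha_2^2N_2)-(\alpha_1z_1N_1+\alpha_2z_2N_2)^2 \\
 = \; -z_3^2N_3(Q_e-\alpha_3^2N_3)-(\alpha_3z_3N_3)^2 \; = \; -z_3^2N_3Q_e.
\end{multline*}
Now multiply by $N_1N_2$.
\end{proof}

Let $O_1$, $O_2$, $O_3$ be the coordinate points, and let $O_0=(1:1:1)$. Let $V$ be the blow-up of $\PP^2$ at the
three coordinate points and the four base points. These seven reduced points form the base scheme of the cubics
$z_iN_i$. So
\[
 \kappa=(z_1N_1:z_2N_2:z_3N_3) \; : \; V \to \PP^2
\]
is a morphism of degree $9-7=2$. The Cremona involution $z_i \mapsto 1/z_i$ fixes each base point, and so induces an
automorphism $\tau$ of $V$. Substitution gives $\kappa \circ \tau=\kappa$. Thus a general fibre of $\kappa$ is an orbit
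of $\tau$. Let $\Delta_e \subset V$ be the strict transform of the reduced octic $N_1N_2N_3Q_e=0$. The octic has
multiplicity $2$ at the coordinate points and $4$ at the base points.

We say that a morphism $z : \PP^1 \to V$ has \textbf{type} $(k,\delta,\nu)$ if the following three divisors pull back
to degrees $k$, $\delta$ and $\nu$: a line in $\PP^2$, the sum of the exceptional curves over the coordinate points, and
the sum of those over the base points. In that case $\tau \circ z$ has type $(2k-\delta,3k-2\delta,\nu)$, and
\begin{equation}\label{eqn:degrees}
 \deg\,(\kappa \circ z)^*\OO(1)=3k-\delta-\nu, \qquad \deg z^*\Delta_e=8k-2\delta-4\nu.
\end{equation}

\begin{lem}\label{lem:rational}
There is a type $(k,\delta,\nu)$ with
\begin{equation}\label{eqn:type}
 3k-\delta-\nu=d, \qquad k-\nu=\eps, \qquad d \nmid 2k-\nu,
\end{equation}
and a dense open set $\cM \subseteq \Aff^{d+2}_\Q$ parametrizing pairwise distinct morphisms $z : \PP^1 \to V$ of this
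type, such that the following hold for general $(z,e)$:
\begin{enumerate}[(a)]
\item the image of $z$ in $\PP^2$ contains no base point except possibly $O_0$;
\item $z^*\Delta_e$ is a reduced divisor;
\item $\kappa \circ z$ is birational onto its image.
\end{enumerate}
\end{lem}

\begin{proof}
Choose three points $R_1$, $R_2$, $R_3$ among $O_0,\dotsc,O_3$, and linear coordinates $(x_1:x_2:x_3)$ over $\Q$ in
which they are the coordinate points. Let $k_0$, $\mu_1$, $\mu_2$, $\mu_3$ be integers with
\begin{equation}\label{eqn:mu}
 0 \le \mu_i<k_0, \qquad \mu_i+\mu_j \le k_0 \quad (i \ne j), \qquad 3k_0-\mu_1-\mu_2-\mu_3=d.
\end{equation}
Consider the maps
\begin{equation}\label{eqn:param}
 t \; \mapsto \; (x_1:x_2:x_3)=(c_1\,p_1q_2q_3 \, : \, c_2\,q_1p_2q_3 \, : \, q_1q_2p_3).
\end{equation}
Here $c_1c_2 \ne 0$, and $q_i$, $p_i$ are monic polynomials in $t$ of degrees $\mu_i$ and $k_0-\mu_j-\mu_l$, where
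$\{i,j,l\}=\{1,2,3\}$. We require the product of the six polynomials to be squarefree. There are $d+2$ parameters, and
they can be read off from the map.

Let $V_0$ be the toric surface obtained by blowing up the $R_i$. The lift of \eqref{eqn:param} to $V_0$ meets the
exceptional curve over $R_i$ at the roots of $q_i$, and the strict transform of $x_i=0$ at the roots of $p_i$.
It crosses these six boundary curves transversally, away from their intersections. Varying $(c_1,c_2)$ amounts to
translating by the torus. So for fixed $p_i$, $q_i$ the resulting map $\mathbb{G}_m^2 \times \PP^1 \to V_0$ is smooth.
Therefore a general map \eqref{eqn:param} misses any given finite subset of $V_0$, in particular the four points blown up
by $V \to V_0$. By generic smoothness, it also pulls back any given reduced curve on $V$ to a reduced divisor.

A general map \eqref{eqn:param} is birational onto its image. Indeed, by symmetry we may suppose that $p_1q_1$ is
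non-constant. The function $x_2/x_3=c_2p_2q_3/(q_2p_3)$ has degree $k_0-\mu_1>0$ and does not involve $p_1$ or $q_1$.
So in general it separates the roots of $p_1q_1$. Each of these roots is then the only preimage of its image in $V_0$,
and the map is an immersion there.

We now choose the data.
\begin{itemize}
\item Suppose $d \le 3\eps$ and $d \ne 2\eps$. Take $(R_i)=(O_1,O_2,O_3)$ and $k_0=\eps$. Take the $\mu_i$ as nearly equal as
possible with sum $3\eps-d$. This sum is at most $3k_0/2$ and is not $k_0$, which gives \eqref{eqn:mu}.
The type is $(\eps,3\eps-d,0)$. Here $2k-\nu=2\eps$ is less than $2d$ and is not $d$.
\item Suppose $d>3\eps$. Write $d-3\eps=2\nu-\delta$ with $\nu \ge 1$ and $\delta \in \{0,1\}$. Take $(R_i)=(O_0,O_1,O_2)$,
$k_0=\eps+\nu$ and $(\mu_i)=(\nu,\delta,0)$. The type is $(\eps+\nu,\delta,\nu)$, and $0<2k-\nu<d$.
\item Suppose $d=2\eps$, so that $\eps \ge 2$. Take $(R_i)=(O_0,O_1,O_2)$, $k_0=\eps$ and $(\mu_i)=(1,\eps-1,0)$, and compose
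\eqref{eqn:param} with $\tau$. The type is $(\eps+1,\eps+2,1)$, and $2k-\nu=d+1$.
\end{itemize}
In each case we obtain \eqref{eqn:type}, (a) and (b). If (c) failed, then the image of a general $z$ would be stable under $\tau$.
As $z$ is birational onto its image, $z$ and $\tau \circ z$ would have the same type. This gives $\delta=k$ and so
$d=2k-\nu$, contradicting \eqref{eqn:type}.
\end{proof}

For general $(z,e)$, let $C_{z,e}$ be the smooth model of
\[
 y^2=-(N_1N_2N_3Q_e)(z(t)).
\]
It is a double cover of $\PP^1$ branched exactly along $z^*\Delta_e$. By \eqref{eqn:degrees} and \eqref{eqn:type} there are
$2d+2\eps=2g+2$ branch points, so $C_{z,e}$ has genus $g$. The curve of Example~\ref{ex:genus4} comes from
$z=(2t+4:t(2t+4):t)$ and $e=(-6,0,6)$.

Let $\Pi$ be the line $n_1+n_2+n_3=0$ in $\PP^2$, and let $E_e$ be its double cover
\[
 E_e \; : \; y^2=-n_1n_2n_3\,(e_1n_1+e_2n_2+e_3n_3).
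\]
This is an elliptic curve, whose origin we take to be the point with $n_1=0$. The map
$\psi=(N_1:N_2:N_3) \circ z : \PP^1 \to \Pi$ has degree $2k-\nu$. It lifts to a morphism $\chi : C_{z,e} \to E_e$ of the same degree.

The next lemma rests on the rigidity of hyperelliptic curves in abelian varieties, for which see Pirola \cite{Pirola}.
We need only the case of surfaces.

\begin{lem}\label{lem:rigid}
For general $(z,e)$, there is no degree $d$ morphism $\phi$ from $C_{z,e}$ to a complex elliptic curve $E'$ such that
$(\chi,\phi) : C_{z,e} \to E_e \times E'$ is birational onto its image.
\end{lem}

\begin{proof}
Degree $d$ morphisms from the curves $C_{z,e}$ to members of the Legendre family are parametrized by a scheme of finite type.
So the pairs $(z,e)$ for which $\phi$ exists form a constructible set defined over $\Q$. It suffices to derive a contradiction
when the coordinates of $(z,e)$ are algebraically independent over $\Q$.

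Over $\CC$, the construction depends on $e$ only through $\lambda=(e_1-e_3)/(e_2-e_3)$. Let $\Omega$ be the algebraic closure of
$\Q(\lambda,j(E'))$ in $\CC$. Then $E_e \to \Pi$ and $E'$ are defined over $\Omega$. Translate $\phi$ so that it sends a Weierstrass
point to the origin. Then $(\chi,\phi)$ intertwines the hyperelliptic involution with $-1$. So its image is the preimage of a rational
curve on $(E_e \times E')/\pm1$. This surface is birational to a K3 surface, and so is not uniruled. Its rational curves therefore do
not move, and are all defined over $\Omega$. Since $(\chi,\phi)$ is birational, the pair $(C_{z,e},\chi)$ has a model over $\Omega$.
Thus $\psi \circ \xi$ is defined over $\Omega$ for some $\xi \in \PGL_2(\CC)$.

We claim that $z \circ \xi$ is also defined over $\Omega$. Write $z \circ \xi=(z_1:z_2:z_3)$ with coprime binary forms $z_i$.
Write $\psi \circ \xi=(\psi_1:\psi_2:\psi_3)$ with coprime forms $\psi_i$ over $\Omega$. By Lemma~\ref{lem:rational}(a), a zero of
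$z_2+z_3$ does not map to a base point, so it is a zero of $\psi_1$. The same holds after permuting the indices. Hence
\[
 z_2+z_3=b_1/\beta_1, \qquad z_3+z_1=b_2/\beta_2, \qquad z_1+z_2=b_3/\beta_3,
\]
where the $b_i$ are forms over $\Omega$ and $\beta_i \in \CC^\times$. It follows that
\[
 (z_2-z_3 : z_3-z_1 : z_1-z_2) \; = \; (\beta_1\psi_1/b_1 : \beta_2\psi_2/b_2 : \beta_3\psi_3/b_3).
\]
The left side is projection from $O_0$, which has degree $k-\nu=\eps>0$. So the only linear relation between its three entries is
that they sum to zero. Thus $(\beta_1:\beta_2:\beta_3)$ is the unique linear relation between the $\psi_i/b_i$, and is defined over
$\Omega$. This proves the claim.

Consequently $z$ and $\lambda$ are defined over $\Omega(\xi)$, which has transcendence degree at most $2+3=5$ over $\Q$.
But they generate a field of transcendence degree $d+3 \ge 6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
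Choose $z \in \cM(\Q)$ so that the conclusions of Lemmas~\ref{lem:rational} and~\ref{lem:rigid} hold for general $e$.
Write $\kappa \circ z=(U_1:U_2:U_3)$, where the $U_i$ are coprime binary forms of degree $d$ over $\Q$. For a triple $\alpha$, put
$U_\alpha=\sum \alpha_iU_i$. By Lemma~\ref{lem:rational}(c), the roots of a general $U_\alpha$ correspond to the points of a line section
of an irreducible plane curve of degree $d$. The monodromy group of these sections is the full symmetric group \cite[page 111]{ACGH}.
So $U_\alpha$ has Galois group $S_d$ over $\Q(\alpha_1,\alpha_2,\alpha_3)$.

Given $\alpha^\circ \in \Q^3$, put $e_i=(\alpha_i^\circ)^2$. When the $e_i$ are distinct, the projective closure of
\[
 \alpha_1^2-e_1=\alpha_2^2-e_2=\alpha_3^2-e_3
\]
is an elliptic curve $T/\Q$, with origin the point at infinity in the direction $(1:1:1)$. It contains $\alpha^\circ$.
A rational torsion point on $T$ has order at most $12$, by Mazur's theorem \cite{Mazur}. The condition that $\alpha^\circ$ has order at most
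$12$ is Zariski closed. It does not hold identically over $\CC$, because replacing $\alpha^\circ$ by any other affine point of $T$ leaves
$T$ unchanged. By Hilbert's irreducibility theorem \cite[Chapter 9]{Serre}, we may therefore choose $\alpha^\circ \in \Q^3$ so that:
\begin{itemize}
\item $U_{\alpha^\circ}$ has Galois group $S_d$;
\item $T$ has positive rank;
\item $(z,e)$ satisfies the conclusions of Lemmas~\ref{lem:rational} and~\ref{lem:rigid}.
\end{itemize}
Let $C=C_{z,e}$, a hyperelliptic curve of genus $g$ over $\Q$.

The scheme $\{U_\alpha(t)=0\} \subset T \times \PP^1$ is finite and flat of degree $d$ over $T$. It is integral, because its fibre over
$\alpha^\circ$ is the spectrum of a field. By Lemma~\ref{lem:hilbert}(a), $U_\alpha$ has Galois group $S_d$ for infinitely many
$\alpha \in T(\Q)$. The $U_i$ are linearly independent, so these forms have infinitely many roots $t$ between them.
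By Lemma~\ref{lem:square}, $-(N_1N_2N_3Q_e)(z(t))$ is a non-zero square in $\Q(t)$ for all but finitely many of these roots.
Hence $C$ has infinitely many degree $d$ points with Galois group $S_d$.

Finally, suppose that a primitive degree $d$ point $P$ on $C$ is elliptically parametrized by $\phi : C \to E'$.
By Lemma~\ref{lem:rigid}, $(\chi,\phi)$ is not birational onto its image. So $\chi$ and $\phi$ both factor over $\Q$ through some
$h : C \to Y$ of degree $>1$. As the conjugates of $P$ form a fibre of $\phi$, the field $\Q(h(P))$ has index $\deg(h)$ in $\Q(P)$.
Primitivity forces $\deg(h)=d$. Then $d$ divides $\deg(\chi)=2k-\nu$, contradicting \eqref{eqn:type}.
\end{proof}

\end{document}
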